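\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\D}{\mathscr D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Two classes of pattern avoiding permutations]{Asymptotics and non-D-finiteness for two classes of pattern avoiding permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zinn-Justin found the asymptotic enumeration of
$\Av(4123,4231,4312)$ and $\Av(4123,4312)$, and showed that both generating
functions have infinitely many poles, so that neither is D-finite. We give a
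short, self-contained proof of these results. For the first class, the poles
are detected by counting sign changes in a Sturm sequence. For the second, we
write the generating function as a single explicit series, from which the
square-root singularity and the poles can be read off term by term.
\end{abstract}

\maketitle

\section{Introduction}
Write $\Av(B)$ for the set of permutations containing no pattern from $B$.
We are concerned with the classes
\[
 \D^{(2)}=\Av(4123,4312),\qquad \D^{(3)}=\Av(4123,4231,4312),
\]
with the number $d_n^{(j)}$ of members of $\D^{(j)}$ of size $n$, and with the
series $D^{(j)}(z)=\sum_{n\ge0}d_n^{(j)}z^n$. The two sequences start
$1,1,2,6,22,89,\ldots$ and $1,1,2,6,21,79,\ldots$ respectively.

On the basis of extensive computations, Albert, Homberger, Pantone, Shar and
Vatter~\cite{AHPSV} conjectured that neither series satisfies an algebraic
differential equation. Bousquet-M\'elou, Bouvel and Pantone~\cite{BMBP}
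reported an exact expression for $D^{(3)}$. Zinn-Justin~\cite{ZJ} reduced both
problems to $q$-difference equations and proved the two theorems below.
Waite~\cite{Waite} has since applied that method to $\Av(4123,4231)$.

Wang and Zhong~\cite{WZ} recently proved the conjectures of \cite{AHPSV} for
our two classes, by Borel summation and a residue argument. Their theorem is
stronger than non-D-finiteness and is not reproved here; it does not concern
asymptotics. Along the way they obtain functional equations with one catalytic
variable, shorten the derivation of Zinn-Justin's formula for $D^{(3)}$, and
express the difference between two branches of $D^{(2)}$ as a product.

We keep the succession rule and the change of variables of \cite{ZJ}, and
replace the three difficult parts of its analysis.
\begin{itemize}
\item In \cite{ZJ}, the poles of $D^{(3)}$ come from Poisson summation, and
cancellation is excluded using infinite determinants. We observe that the
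denominator and numerator are the first two terms of a Sturm sequence, which
settles both points at once.
\item In \cite{ZJ}, $D^{(2)}$ is assembled from two infinite products and two
infinite sums, and its square-root term is shown to be nonzero by interval
arithmetic. We solve the $q$-difference equation in a basis in which it is
diagonal. The result is one series (Theorem~\ref{thm:series}), all of whose
terms contribute to the square root with the same sign.
\item In \cite{ZJ}, the poles of $D^{(2)}$ are found by comparing orders of
vanishing and applying Hurwitz's theorem. Each of our poles occurs in just one
term of the series, and its existence follows from one power sum.
\end{itemize}
We have not found this series, or these three arguments for these classes, in
earlier work. No result of \cite{ZJ} or \cite{WZ} is assumed.

A series is \emph{D-finite} if it solves a nontrivial linear differential
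equation with polynomial coefficients. This holds exactly when its
coefficients are \emph{P-recursive}, that is, solve a nontrivial linear
recurrence with polynomial coefficients \cite[Theorem~1.5]{Stanley}.
Exact expressions for the constants below are given in
\eqref{eq:C3} and \eqref{eq:C2}; decimals are rounded in the last place.

\begin{theorem}[Zinn-Justin]\label{thm:three}
The series $D^{(3)}$ continues to a function with infinitely many finite
poles. It is not D-finite, and $(d_n^{(3)})$ is not P-recursive. There is
$r^{(3)}>\rho^{(3)}$ such that
\[
 d_n^{(3)}=C^{(3)}(\rho^{(3)})^{-n}+O\bigl((r^{(3)})^{-n}\bigr),
\]
with $\rho^{(3)}\approx0.2237933013470754447$,
$1/\rho^{(3)}\approx4.468408991603930817$ and
$C^{(3)}\approx0.018967232507198778$.
\end{theorem}

\begin{theorem}[Zinn-Justin]\label{thm:two}
The radius of convergence of $D^{(2)}$ is $\rho^{(2)}=3-2\sqrt2$, and
\[
 d_n^{(2)}\sim C^{(2)}(3+2\sqrt2)^nn^{-3/2},\qquad
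 C^{(2)}\approx0.08498336328908425176 .
\]
The analytic continuation of $D^{(2)}$ has infinitely many finite poles.
The series is not D-finite, and $(d_n^{(2)})$ is not P-recursive.
\end{theorem}

We use three standard facts. First, every continuation of a D-finite series
solves the same differential equation, so its finite poles lie among the
finitely many zeros of the leading coefficient. Second, a series with
nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$ is
singular at $\rho$ (Pringsheim, \cite[Theorem~IV.6]{FS}). Third, if a function
is analytic in a slit disc $\{|z|<r\}\setminus[\rho,r)$, with $0<\rho<r$, and
equals $a-b\sqrt{1-z/\rho}+O(1-z/\rho)$ near $\rho$, with $b\neq0$, then its
coefficients are asymptotic to $b\rho^{-n}n^{-3/2}/(2\sqrt\pi)$
(the transfer theorem, \cite[Chapter~VI]{FS}).

\S\ref{sec:common} derives the functional equations for both classes.
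Theorem~\ref{thm:three} is proved in \S\ref{sec:three} and
Theorem~\ref{thm:two} in \S\ref{sec:two}.

\section{The common generating function method}\label{sec:common}
\subsection{Succession rules}
Fix $j\in\{2,3\}$. Call a word of distinct integers \emph{admissible} if it
avoids $123$ and $312$ and, when $j=3$, also $231$. The \emph{children} of
$\pi\in\D^{(j)}$ are the members of $\D^{(j)}$ obtained from it by inserting a
new maximum $M$. An insertion produces a child exactly when the suffix
following $M$ is admissible.

For nonempty $\pi$, write its longest admissible suffix as $\alpha\beta$, where
$\beta$ starts with the largest entry of that suffix. Avoidance of $123$ makes
$\alpha$ decreasing, and avoidance of $312$ makes $\beta$ decreasing. The
\emph{state} of $\pi$ is $(\ell,m)=(|\alpha|,|\beta|)$. The entry of $\pi$ just
before $\beta$, if there is one, is smaller than the first entry of $\beta$.
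This is clear if $\ell>0$, and if $\ell=0$ a larger entry would give a longer
admissible suffix. The following is the rule of \cite[\S2.1]{ZJ}.

\begin{lemma}\label{lem:rule}
The children of a permutation of state $(\ell,m)$ have the states
\begin{enumerate}
\item[(a)] $(i,m)$ for $1\le i\le\ell$;
\item[(b)] $(\ell,m+1)$;
\item[(c)] $(i,m+1-i)$ for $1\le i\le m$, except that this becomes
$(0,m+1-i)$ when $j=3$ and $i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Insert $M$ before the last $i$ entries of $\alpha$. The suffix after $M$
is admissible and contains an ascent, so adding $M$ to it creates a $312$.

(b) Insert $M$ between $\alpha$ and $\beta$. None of $123,231,312$ has $3$
immediately followed by $2$. An occurrence in $\alpha M\beta$ therefore cannot
use both $M$ and the first entry of $\beta$, and so would give an occurrence in
$\alpha\beta$. Thus $\alpha M\beta$ is admissible. No longer suffix is
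admissible, as one sees by deleting $M$.

(c) Write $\beta=\beta'\beta''$ with $|\beta'|=i$, and insert $M$ after
$\beta'$. Every ascending pair in $\beta'M\beta''$ ends at $M$, so this word
avoids $123$ and $312$. Adding the preceding entry creates a $123$. The word
contains $231$ exactly when $i<m$, and in that case the longest admissible
suffix for $j=3$ is $M\beta''$.
\end{proof}

\subsection{The functional equations}
Let $F(x)=\sum_\pi z^{|\pi|}x^{m(\pi)}\in\QQ[x][[z]]$, summed over nonempty
$\pi\in\D^{(j)}$, so that $D^{(j)}=1+F(1)$. Put
\[
 Y=\frac{1-zx}{1-z-zx}=\phi(\phi(x)),\qquad\text{where }\phi(x)=\frac1{1-zx}.
\]

\begin{proposition}
We have
\begin{align}
 F(x)&=zx\Bigl(1+F(Y)+x\,\frac{F(x)-F(1)}{x-1}\Bigr)&&(j=3),\label{eq:F3}\\
 (1-zx)F(x)&=zx\Bigl(1+Y\,\frac{F(Y)-F(x)}{Y-x}\Bigr)&&(j=2).\label{eq:F2}
\end{align}
\end{proposition}
\begin{proof}
Call the permutation $1$, and every child of type (c), a \emph{seed}. Each
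nonempty member of the class comes from a unique seed by a unique sequence of
insertions of types (a) and (b). Give these insertions weights $z$ and $zx$
respectively. The total weight $T_\ell$ of all such sequences starting from
state $(\ell,m)$ satisfies
\[
 T_\ell=1+zxT_\ell+z(T_1+\dots+T_\ell).
\]
Hence $T_0=1/(1-zx)$ and, on subtracting consecutive equations,
$T_\ell=YT_{\ell-1}$. So $(1-zx)F(x)$ is the sum of $z^{|\pi|}Y^\ell x^m$ over
all seeds. The permutation $1$ contributes $zx$. The type (c) children of a
permutation $\pi$ of state $(\ell,m)$ contribute $z^{|\pi|+1}x$ times
\[
 Y^m+x\,\frac{x^m-1}{x-1}-x^m\quad(j=3),\qquad
 Y\,\frac{Y^m-x^m}{Y-x}\quad(j=2).
\]
Summing over $\pi$ gives the two equations.
\end{proof}

Following \cite[\S2.2]{ZJ}, substitute
\[
 z=\frac t{(1+t)^2},\qquad x=X(w)=\frac{(1+t)(1-w)}{1-tw},
\]
and write
\[
 f(w)=F(X(w))\in\QQ[w][[t]],\qquad \lambda=(1+t)(1-t)^2 .
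\]
Then $X(t)=1$, $\phi(X(w))=X(tw)$, and
\begin{equation}\label{eq:X}
 zX(w)=\frac{t(1-w)}{(1+t)(1-tw)},\qquad
 X(w)-X(w')=\frac{(1-t^2)(w'-w)}{(1-tw)(1-tw')}.
\end{equation}
In particular $Y=X(t^2w)$, $F(Y)=f(t^2w)$ and $D^{(j)}=1+f(t)$.

The map $t\mapsto z$ takes the unit disc conformally onto
$\Omega=\mathbb C\setminus[1/4,\infty)$. Its inverse
$t(z)=z+2z^2+5z^3+\cdots$ has nonnegative coefficients.

\section{The class $\Av(4123,4231,4312)$}\label{sec:three}
\subsection{Solution of the $q$-difference equation}
With $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$, define
\[
 A_n(t)=\sum_{k\ge0}\frac{t^{k(k+n+1)}}{(-\lambda)^k(t;t)_k},\qquad
 c_n=\frac{t^{n+2}}{\lambda}\qquad(n\ge1),
\]
and put $c_0=t^2/(1-t)$ and $A_0=A_1-c_0A_2$. On $|t|\le r<1$ we have
$|\lambda|\ge(1-r)^3$ and $|(t;t)_k|\ge(r;r)_\infty$. Hence the $A_n$ are
analytic in the unit disc, and $A_n\to1$ locally uniformly. Subtracting term by
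term, we obtain
\begin{equation}\label{eq:rec}
 A_n=A_{n+1}-c_nA_{n+2}\qquad(n\ge0).
\end{equation}
For $n\ge1$ this is the classical Rogers--Ramanujan recurrence.

The next formula is equivalent to \cite[Theorem~3.5 and Remark~3.7]{ZJ}. The
uniqueness argument in its proof is also the one used in
\cite[Proposition~2.3]{WZ}.

\begin{theorem}\label{thm:quot}
$D^{(3)}=1+tA_1(t)/A_0(t)$.
\end{theorem}
\begin{proof}
Let $g=f(t)$, and define $h\in\QQ[w][[t]]$ by $f(w)=g+(w-t)h(w)$. By
\eqref{eq:X}, $x-1=(t-w)/(1-tw)$, and \eqref{eq:F3} becomes
\[
 (1+t)(1-tw)f(w)=t(1-w)\bigl(1+f(t^2w)-(1+t)(1-w)h(w)\bigr).
\]
Since $(1-tw)(w-t)+t(1-w)^2=(1-t)^2w$, this says
\[
 \lambda w\,h(w)=t(1-w)\bigl(1+f(t^2w)\bigr)-(1+t)(1-tw)g .
\]
Let $f_k,h_k\in\QQ[[t]]$ be the coefficients of $w^k$ in $f$ and $h$. At $w=0$
we get $t(1+f_0)=(1+t)g$. As $f_0=g-th_0$, this gives $t=g+t^2h_0$. The other
coefficients, and the definition of $h$, give for $k\ge1$
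\[
 \lambda h_0=t^3f_1-(1-t^2)g,\qquad
 \lambda h_k=t^{2k+1}(t^2f_{k+1}-f_k),\qquad
 f_k=h_{k-1}-th_k .
\]

For given $g$, this system has at most one solution in $\QQ[[t]]$. Indeed, in
the difference of two solutions, if $t^N$ divides every $f_k$ ($k\ge1$), then
$t^{N+1}$ divides every $h_k$, and hence every $f_k$. One solution is
\[
 h_{k-1}=\mu_kA_{2k},\qquad f_k=\mu_kA_{2k+1},\qquad
 \mu_k=\frac{(1-t^2)g}{A_1}\,\frac{t^{k^2-1}}{(-\lambda)^k}\qquad(k\ge1),
\]
because the three equations reduce to \eqref{eq:rec} with $n=1$, $2k+1$ and
$2k$. Thus $t^2h_0=-c_0gA_2/A_1$, and $t=g+t^2h_0=gA_0/A_1$.
\end{proof}

\subsection{Sign changes and non-cancellation}
The following is Sturm's classical argument, applied to \eqref{eq:rec}.

\begin{proposition}\label{prop:sturm}
The functions $A_0$ and $A_1$ have no common zero in $|t|<1$, and $A_0$ has
infinitely many zeros in $(0,1)$.
\end{proposition}
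\begin{proof}
All $A_n(0)$ equal $1$. For $t\ne0$ no $c_n$ vanishes. If two consecutive $A_n$
vanished at $t$, then so would all later ones, contrary to $A_n\to1$.

For $0<t<1$, let $N(t)$ be the number of sign changes in
$A_0(t),A_1(t),\ldots$, zeros being ignored. Near any given $t$, all but
finitely many terms are positive. If $A_{n+1}(t)=0$, its two neighbours have
opposite signs by \eqref{eq:rec}. Hence $N$ is finite, and is locally constant
wherever $A_0\ne0$.

Two consecutive cases of \eqref{eq:rec} give
\[
 A_n+(c_n-1)A_{n+2}+c_{n+1}A_{n+3}=0 .
\]
So there is a sign change among $A_n,\dots,A_{n+3}$ whenever $c_n>1$. Each
$c_n$ tends to infinity as $t\uparrow1$, and therefore so does $N(t)$. Thus
$A_0$ has a zero in every interval $(1-\varepsilon,1)$.
\end{proof}

\subsection{Singularities and asymptotics}
Let $t^{(3)}$ be the least positive zero of $A_0$, and set
\begin{equation}\label{eq:C3}
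 \rho^{(3)}=\frac{t^{(3)}}{(1+t^{(3)})^2},\qquad
 C^{(3)}=-\frac{1-t^{(3)}}{1+t^{(3)}}\,\frac{A_1(t^{(3)})}{A_0'(t^{(3)})}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:quot} and Proposition~\ref{prop:sturm}, $D^{(3)}$ is
meromorphic in $\Omega$, with infinitely many poles in $(0,1/4)$. So it is not
D-finite. The least positive pole is $\rho=\rho^{(3)}$, which by Pringsheim's
theorem is the radius of convergence.

As in \cite{ZJ}, we finish with the supercritical sequence argument
\cite[\S V.2]{FS}. No forbidden pattern is a direct sum, so the members of
$\D^{(3)}$ are exactly the direct sums of its sum-indecomposable members. Hence
$D^{(3)}=1/(1-I)$, where $I=z+\cdots$ has nonnegative coefficients. Since
$D^{(3)}\ge1$ on $[0,\rho)$, the function $I=1-1/D^{(3)}$ is analytic at every
point of $[0,\rho]$, and $I(\rho)=1$. By Pringsheim's theorem the radius of
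convergence of $I$ exceeds $\rho$. Moreover $I'(\rho)>0$, and
$\operatorname{Re}I(z)<1$ for $|z|\le\rho$, $z\ne\rho$, because of the term $z$.

So $\rho$ is a simple pole of $D^{(3)}$, and is the only singularity in some
disc $|z|\le r^{(3)}$ with $r^{(3)}>\rho$. Since $z'(t)/z=(1-t)/(t(1+t))$, the
principal part there is $C^{(3)}/(1-z/\rho)$. Subtracting it and applying
Cauchy's estimate gives the asymptotic formula.

It remains to locate $t^{(3)}$. For $0<t\le0.52$ and $n\ge1$, the series $A_n$
is alternating, and the ratio of consecutive terms has modulus at most
$t^3/(\lambda(1-t))<0.84$. Hence $A_n>0$, and each truncation error is bounded
by the first omitted term. On this interval
\[
 \theta_n:=1-\frac{A_n}{A_{n+1}}=c_n\frac{A_{n+2}}{A_{n+1}}
 =\frac{c_n}{1-\theta_{n+1}}\qquad(n\ge0).
\]
For large $n$, $\theta_n$ is increasing, as $c_n'/c_n>1$ while $A_n\to1$ and
$A_n'\to0$ uniformly. The last expression then shows, by descending induction,
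that $\theta_0$ is increasing. So $A_0$ has at most one zero in $(0,0.52]$.
Evaluation finds it at $t^{(3)}\approx0.5108368593557502883$, and
\eqref{eq:C3} gives the stated decimals.
\end{proof}

\section{The class $\Av(4123,4312)$}\label{sec:two}
\subsection{Solution of the $q$-difference equation}
As $F$ is divisible by $zx$, we may write $f(w)=t(1-w)\Psi(w)$ with
$\Psi\in\QQ[w][[t]]$. By \eqref{eq:X},
\[
 \frac{1-zx}{zx}=\frac{1-t^2w}{t(1-w)},\qquad
 \frac Y{Y-x}=\frac{(1-tw)(1-t^2w)}{\lambda w}.
\]
Thus \eqref{eq:F2} becomes $\LL\Psi=\lambda w/(1-t^2w)$, where
\[
 \LL\Psi=\bigl(\lambda w+t(1-w)(1-tw)\bigr)\Psi(w)-t(1-tw)(1-t^2w)\Psi(t^2w).
\]
Up to normalisation this is the equation of \cite[Proposition~4.1]{ZJ}. Modulo
$t$, the operator $\LL$ is multiplication by $w$, so it is injective on
$\QQ[w][[t]]$. It therefore suffices to exhibit one solution.

Let $v=t^2+2t^3+\cdots$ be the power series determined by
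\begin{equation}\label{eq:v}
 v=\frac{t(1+v)(t+v)}{\lambda},\qquad\text{that is,}\qquad
 tv^2-(1-2t-2t^2+t^3)v+t^2=0 .
\end{equation}
It factors the first coefficient of $\LL$:
\begin{equation}\label{eq:factor}
 \lambda w+t(1-w)(1-tw)=\frac{t^2}v\,(1+vw)\Bigl(w+\frac vt\Bigr).
\end{equation}
Define
\[
 v_n=t^{2n}v,\qquad P_n=\prod_{i=0}^{n-1}\frac{1+v_i}{1+tv_i},\qquad
 R(s)=\frac{s(1-ts^2)}{(1+s)(1+ts)^3}.
\]

\begin{theorem}\label{thm:series}
We have
\begin{equation}\label{eq:series}
 D^{(2)}=1+\frac{(1-t)\lambda}{t}\,S(t,v),\qquad
 S(t,v)=\sum_{n\ge0}t^nP_n^2\,R(v_n).
\end{equation}
\end{theorem}
\begin{proof}
Consider the following elements of $\QQ[w][[t]]$:
\[
 \psi_n(w)=\frac1{1+v_nw}\prod_{i=0}^{n-1}\frac{w+tv_i}{1+v_iw},\qquad
 E_n=\prod_{i=0}^{n-1}\frac{w+v_i/t}{1+t^2v_iw}.
\]
Since $v_{i+1}=t^2v_i$, they satisfy
\[
 (1+vw)\Bigl(w+\frac vt\Bigr)\psi_n(w)=\Bigl(w+\frac{v_n}t\Bigr)E_n,\qquad
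 \psi_n(t^2w)=\frac{t^{2n}E_n}{1+t^2v_nw}.
\]
Together with \eqref{eq:factor}, this gives
\begin{align*}
 \LL\psi_n&=\frac{tE_n}{v(1+t^2v_nw)}
 \Bigl((tw+v_n)(1+t^2v_nw)-v_n(1-tw)(1-t^2w)\Bigr)\\
 &=\frac{t^2(1+v_n)(1+tv_n)}{v}\cdot\frac{wE_n}{1+t^2v_nw}.
\end{align*}

We expand the right-hand side of the equation in the same functions, by the
telescoping familiar from Newton interpolation. Put $e_n=t^{2n}P_nE_n$. Then
\[
 1-\frac{e_{n+1}}{e_n}
 =1-\frac{(1+v_n)(t^2w+tv_n)}{(1+tv_n)(1+t^2v_nw)}
 =\frac{(1-t^2w)(1-tv_n^2)}{(1+tv_n)(1+t^2v_nw)} .
\]
Comparing the last two displays,
\[
 \frac{\lambda w}{1-t^2w}\,(e_n-e_{n+1})=a_n\LL\psi_n,\qquad
 a_n=\frac{\lambda v_nP_n(1-tv_n^2)}{t^2(1+v_n)(1+tv_n)^2}.
\]
Now $e_0=1$, and both $e_n$ and $a_n$ are divisible by $t^{2n}$. Summing over
$n$ and using injectivity, we get $\Psi=\sum_na_n\psi_n$. Finally,
$\psi_n(t)=t^nP_n/(1+tv_n)$ and $D^{(2)}=1+t(1-t)\Psi(t)$.
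\end{proof}

For example, \eqref{eq:series} gives $1+t+t^3+2t^4+4t^5+\cdots$, which is
$1+z+2z^2+6z^3+22z^4+89z^5+\cdots$.

\begin{lemma}\label{lem:S}
As a function of independent variables, $S(t,v)$ is meromorphic for $|t|<1$,
$v\in\mathbb C$. It is holomorphic off the curves $1+t^kv=0$, $k\ge0$, and in
particular for $|v|<1$. Near a point with $0<|t|<1$ and $1+t^{2n}v=0$, it is
the sum of a holomorphic function and $U/(1+t^{2n}v)$, where $U$ is holomorphic
and nonzero.
\end{lemma}
\begin{proof}
On a compact set, $v_n\to0$ geometrically and uniformly. So for some $N$, the
functions $P_n/P_N$ and $R(v_n)$ with $n\ge N$ are holomorphic and uniformly
bounded there. The tail of $S$ is thus $P_N^2$ times a normally convergent
series of holomorphic functions. All denominators are products of factors
$1+t^kv$, which proves the first two claims.

At a point with $0<|t|<1$ and $t^{2n}v=-1$, we have
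$1+t^kv=1-t^{k-2n}\ne0$ for all $k\ne2n$. The factor $1+t^{2n}v=1+v_n$ occurs
in the denominator of the $n$th term only. The other factors of that term are
finite and nonzero at the point, since $1-tv_n^2=1-t$.
\end{proof}

\subsection{The root collision and asymptotics}
The two roots of the quadratic in \eqref{eq:v} have sum $(1+t)(1-5z)/z$ and
product $t$. Using $1-4z=(1-t)^2/(1+t)^2$ and
$(1-5z)^2-4z^3=(1-4z)(1-6z+z^2)$, we find
\begin{equation}\label{eq:vz}
 v=\frac{(1+t)(1-5z)-(1-t)\sqrt{1-6z+z^2}}{2z}.
\end{equation}
Put $\rho=\rho^{(2)}=3-2\sqrt2$ and $\tau=t(\rho)=0.28197\ldots$. Then
$1-6z+z^2=(1-z/\rho)(1-\rho z)$, so the roots collide at $z=\rho$, where both
equal $\sqrt\tau<0.54$. Near this point,
\begin{equation}\label{eq:vloc}
 v=\sqrt\tau-2^{1/4}(1+\sqrt2)(1-\tau)\sqrt{1-z/\rho}+O(1-z/\rho).
\end{equation}

\begin{theorem}\label{thm:asym}
We have $d_n^{(2)}\sim C^{(2)}\rho^{-n}n^{-3/2}$, where
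\begin{equation}\label{eq:C2}
 C^{(2)}=\frac{2^{1/4}(1+\sqrt2)}{2\sqrt\pi}\,
 \frac{(1-\tau)^4(1+\tau)}{\tau}\;\partial_vS(\tau,\sqrt\tau)>0 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:vz}, $v$ is analytic in $|z|<1/4$ slit along $[\rho,1/4)$. The
series $1/\lambda=1/((1-t)(1-t^2))$ and $t(z)$ have nonnegative coefficients.
By the first form of \eqref{eq:v}, so does $v$ as a series in $z$. Hence
$|v|\le\sqrt\tau$ for $|z|\le\rho$ (this bound is also used in \cite{ZJ}), and by
continuity $|v|<1$ in a slit disc of radius greater than $\rho$. By
Lemma~\ref{lem:S}, $D^{(2)}$ is analytic in that slit disc, and $S$ is
holomorphic at $(\tau,\sqrt\tau)$.

Inserting \eqref{eq:vloc} in \eqref{eq:series}, we see that the result follows
from the transfer theorem once $\partial_vS(\tau,\sqrt\tau)>0$. Fix $t=\tau$.
Each $P_n$ is positive and nondecreasing in $v>0$, because $\tau<1$. For
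$0<s\le\sqrt\tau<0.54$ we have $R(s)>0$ and
\[
 \frac{sR'(s)}{R(s)}
 =1-\frac{2\tau s^2}{1-\tau s^2}-\frac s{1+s}-\frac{3\tau s}{1+\tau s}
 >1-0.19-0.36-0.41>0 .
\]
So every term of $S$ has a positive $v$-derivative at $v=\sqrt\tau$.
\end{proof}

The terms of the differentiated series decay like $\tau^{3n}$, with
$\tau^3<0.023$. Numerically,
\[
 \partial_vS(\tau,\sqrt\tau)\approx
 0.0354935+0.0499084+0.0013949+0.0000318+0.0000007+\cdots,
\]
which gives $C^{(2)}=0.084983\ldots$.

\begin{remark}
The series $S$ is a very-well-poised ${}_8W_7$ in base $t^2$. Series of this
kind also arise as Stieltjes transforms of the Askey--Wilson weight
\cite[\S5]{Witte}. Passing to the branch point in the product formula of Wang
and Zhong \cite[Proposition~2.5]{WZ} gives a second expression for the constant
\eqref{eq:C2}:
\[
 C^{(2)}=\frac{2^{1/4}(1+\sqrt2)}{2\sqrt\pi}
 \left(\frac{(\tau;\tau)_\infty\,(\tau^2;\tau^2)_\infty^2}
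 {(-\tau^{3/2};\tau)_\infty\,(-\tau^{3/2};\tau^2)_\infty^2}\right)^2 .
\]
We used it only to evaluate the further decimals in Theorem~\ref{thm:two},
which agree with those of \cite{ZJ}.
\end{remark}

\subsection{Poles and non-D-finiteness}
Let $\mathcal S$ be the set of solutions $(t,v)$ of \eqref{eq:v} with
$0<|t|<1$. By \eqref{eq:vz}, it is the Riemann surface of $\sqrt{1-6z+z^2}$
over $\Omega\setminus\{0\}$. It is connected, its two sheets being joined at
the single branch point $z=\rho$.

\begin{lemma}\label{lem:points}
For every $n\ge2$ there is a point of $\mathcal S$ at which $1+t^{2n}v=0$.
\end{lemma}
\begin{proof}
The value $v=-t^{-2n}$ solves \eqref{eq:v} exactly when $t$ is a root of
\[
 Q_n(t)=1+t^{2n-1}(1-2t-2t^2+t^3)+t^{4n+1}=\prod_{i=1}^{4n+1}(1-t/\xi_i).
\]
For $n\ge2$ we have $(Q_n-1)^2=O(t^{2n+2})$, so the coefficient of $t^{2n+1}$
in $-\log Q_n$ is $2$. In other words,
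\[
 \sum_{i=1}^{4n+1}\xi_i^{-(2n+1)}=4n+2 .
\]
The sum exceeds its number of terms, so some root satisfies $0<|\xi_i|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:asym} gives the asymptotics, and with them the radius of
convergence. No factor $1+t^kv$ vanishes identically on $\mathcal S$, since
$v\to0$ as $t\to0$ on the first sheet. By Lemma~\ref{lem:S}, formula
\eqref{eq:series} therefore continues $D^{(2)}$ to a meromorphic function on
$\mathcal S$, with a pole at each point supplied by Lemma~\ref{lem:points}.

Distinct $n$ give distinct points, because $|t|<1$. At most two points of
$\mathcal S$ lie over each $z$. So the continuation has poles over infinitely
many finite values of $z$. Hence $D^{(2)}$ is not D-finite, and $(d_n^{(2)})$
is not P-recursive.
\end{proof}

\end{document}
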